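\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\Re}{\Real}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{An elementary approach to the supercritical regime in the cubic normal matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Tovbis proved that the spectral curve of the cubic normal matrix model can be
continued by the Boutroux condition from the critical time to a second critical time $t_{**}$.
They also showed that the curve determines a motherbody with whiskers, a probability measure
on it, and a droplet with prescribed moments.

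We give a short, self-contained proof of this theorem. In suitable variables the curve is
quadratic, and the Boutroux condition says that one explicit real integral vanishes. Its
integrand is monotone in the free parameter. As a by-product, $t_{**}$ is identified as the
solution of $t\log t=1+t$.
\end{abstract}

\section{Introduction}

In the normal matrix model with potential $V$, an $n\times n$ normal matrix $M$ has the weight
\[ e^{-\frac nt\Tr(MM^*-V(M)-\overline V(M^*))},\qquad t>0. \]
For large $n$ the eigenvalues occupy a planar domain, the droplet, which moves with $t$ by
Laplacian growth \cite{WZ}. For $V(z)=z^3/3$ the weight is not integrable. Elbau and Felder
\cite{EF} handled this with a cut-off, and Bleher and Kuijlaars \cite{BK} with contour
integrals. In \cite{BK} the droplet is obtained from a spectral curve of genus zero, up to the
time $t_*=1/8$ at which three cusps form.

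Lee, Teodorescu and Wiegmann \cite{LTW1,LTW2} proposed to continue the growth through a cusp by
means of curves with purely imaginary periods, and they worked out the local model. For the
cubic potential, the global continuation is the main result of Kuijlaars and Tovbis
\cite[Theorem 2.2]{KT}. Constructions of such Boutroux curves in other or more general settings
are due to Bertola \cite{Ber} and to Eynard and Oukassi \cite{EO}. They do not give the
information on branch points, whiskers and droplet that the theorem asserts. Bleher and Silva
\cite{BS} treat a cubic plus linear potential before the cusps form. We know of no proof of the
theorem other than the original one.

That proof works on a surface of genus three and obtains its geometry by deformation from the
critical case. Here we use the fact that the spectral curve is a quadratic equation for $z^3$
as a function of $z\xi$. Cauchy's theorem then turns the Boutroux condition into a real equation
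that can be analyzed by calculus. The geometry is read off at fixed $t$ from the edges of one
sector. We need only classical complex analysis, and we assume no result of \cite{BK} or
\cite{KT}. The paper \cite{KT} goes on to apply the theorem to the asymptotics of orthogonal
polynomials, and we do not revisit that application.

\section{Statement of results}

\subsection{The spectral curve and the Boutroux condition}\label{sec:statement}

Let $t_*=1/8$, $\omega=e^{2\pi i/3}$ and $S_0=\{z \mid |\arg z|<\pi/3\}$. For $t>t_*$ and $A>0$,
let $\mathcal R$ be the compact Riemann surface of the spectral curve
\begin{equation}\label{curve}
P(\xi,z)=\xi^3-z^2\xi^2-(1+t)z\xi+z^3+A=0 .
\end{equation}
From $P=(\xi-z^2)(\xi^2-z)-tz\xi+A$ we see that the three roots satisfy
\begin{equation}\label{infinity}
\xi_1=z^2+\frac tz+O(z^{-4}),\qquad \xi_{2,3}=\pm z^{1/2}-\frac t{2z}+O(z^{-5/2})
\end{equation}
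as $z\to\infty$ in $\overline{S_0}$.

\begin{definition}
The \textbf{Boutroux condition} holds if $\Re\oint_\gamma\xi\,dz=0$ for all closed curves
$\gamma$ on $\mathcal R$ that do not pass through a pole of $\xi\,dz$.
\end{definition}

For the parameters in the theorem below, we will show that $\mathcal R$ has the following
structure. Its finite branch points are $\omega^jz_k$ with $j=0,1,2$ and $k=1,2,3$, where
\begin{equation}\label{zk}
z_1>0,\qquad 0<\arg z_2<\pi/3,\qquad z_3=\overline z_2 .
\end{equation}
Join $z_1$ to $z_2$ by a simple arc $\gamma_{1,2}$ through the sector $0<\arg z<\pi/3$. Put
$\gamma_{1,3}=\overline{\gamma_{1,2}}$ and
\[ \Sigma_1^o=\bigcup_{j=0}^2[0,\omega^jz_1],\qquad
   \Sigma_1^w=\bigcup_{j=0}^2\omega^j(\gamma_{1,2}\cup\gamma_{1,3}),\qquad
   \Sigma_1=\Sigma_1^o\cup\Sigma_1^w, \]
and let $\Sigma_2=\{z\mid z^3\le0\}$. The arcs of $\Sigma_1^w$ are the whiskers. Then $\xi_1$,
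$\xi_2$, $\xi_3$ are analytic off $\Sigma_1$, $\Sigma_1\cup\Sigma_2$, $\Sigma_2$, respectively,
and each has the symmetries
\begin{equation}\label{sym}
f(\overline z)=\overline{f(z)},\qquad f(\omega z)=\omega^2f(z).
\end{equation}
We orient the tree $\Sigma_1$ away from $0$. The subscripts $+$ and $-$ denote boundary values
from the left and from the right.

\begin{theorem}\label{main}
Let $t_{**}=3.5911\ldots$ be the positive solution of $t\log t=1+t$.
\begin{enumerate}
\item[\rm(a)] If $t_*<t<t_{**}$, the Boutroux condition holds for exactly one $A=A(t)>0$.
If $t\ge t_{**}$, it holds for no $A>0$. The function $A(t)$ extends continuously to
$[t_*,t_{**}]$, with $A(t_*)=\frac{27}{256}$ and $A(t_{**})=0$.
\end{enumerate}
Now let $t_*<t<t_{**}$ and $A=A(t)$.
\begin{enumerate}
\item[\rm(b)] One can take for $\gamma_{1,2}$ a simple analytic arc in $S_0$ such that
\[ \Re\int_{z_1}^z(\xi_1(s)-\xi_2(s))\,ds=0,\qquad z\in\gamma_{1,2}\cup\gamma_{1,3}. \]
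\item[\rm(c)] With this choice,
\begin{equation}\label{mu}
d\mu_1(s)=\frac1{2\pi it}\,(\xi_{2,+}(s)-\xi_{1,+}(s))\,ds
\end{equation}
is a probability measure on $\Sigma_1$.
\item[\rm(d)] The curve $2\Re(z^3)-|z|^4-(1+t)|z|^2+A=0$ bounds a domain $\Omega=\Omega(t)$ that
is starlike about $0$. The points $\omega^jz_1$ lie in $\Omega$, and the points $\omega^jz_2$,
$\omega^jz_3$ lie outside $\overline\Omega$. For integers $k\ge0$,
\begin{equation}\label{moments}
\frac1{2\pi i}\oint_{\partial\Omega}\frac{\overline s}{s^k}\,ds
+t\int_{\Sigma_1^w}\frac{d\mu_1(s)}{s^k}
=\begin{cases}t,&k=0,\\ 1,&k=3,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
In particular, $t=\frac1\pi\area\Omega+t\mu_1(\Sigma_1^w)$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{main} in section \ref{sec:proof}. It is \cite[Theorem 2.2]{KT} with a
sharper part (a). In \cite{KT} the value $t_{**}\approx3.6$ is found numerically, uniqueness is
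asserted among continuous functions $A(t)$, and $t>t_{**}$ is not covered. We also recover the
collapse of the droplet from \cite[Corollary 2.3]{KT}.

\begin{corollary}
The sets $\Omega(t)$ and $\Sigma_1^o$ lie in the disk $|z|^2\le A(t)/t$, and so they shrink to
the origin as $t\to t_{**}$.
\end{corollary}
\begin{proof}
The equation of $\partial\Omega$ can be written as $|z^2-\overline z|^2+t|z|^2=A$, and
$\Sigma_1^o\subset\Omega$ by part (d).
\end{proof}

\subsection{Remark on the original proof}

The proof in \cite[section 3]{KT} locates the branch points from a computer factorization of the
discriminant of a discriminant. It reduces the Boutroux condition to one real period by
symmetry, proves monotonicity in $A$ from the theory of holomorphic differentials, and fixes the
sign on a second family of special curves. The sheet structure, the sign of $\mu_1$ on
$\Sigma_1^o$ and the position of $z_2$ relative to $\Omega$ are each obtained by continuation in
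the parameters from the results of \cite{BK}. The identity \eqref{moments} is derived on the
assumption that each whisker meets $\partial\Omega$ once, with a remark that the argument can be
adapted otherwise.

We keep the plan of using one monotone period, but the explicit integral \eqref{J} replaces the
arguments about it. No continuation in the parameters is needed, and the crossings of the
whiskers with $\partial\Omega$ play no role.

Several ingredients come from \cite{KT} and are reproved here. The variables $z\xi$ and $z^3$
are used in its section 5 to build a parametrix. Lemma \ref{lem:D}(i) is its Lemma 3.8. Our
proof of (b) is a condensed form of its count of trajectories, and the sign on the whiskers and
the total mass in (c) are found as they are there. Writing a period as the integral of a
logarithm is familiar from Mahler measures \cite{Den}, and the use of a Schwarz function to
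compute moments is classical \cite{Dav}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The Riemann surface}

Write $c=1+t$, and let $\mathbb C^+$ be the open upper half-plane. Unless stated otherwise,
$c>9/8$ and $A>0$. In the variables $\eta=z\xi$ and $w=z^3$ we have
\[ z^3P(\xi,z)=F(\eta,w):=w^2-p(\eta)w+\eta^3,\qquad p(\eta)=\eta^2+c\eta-A. \]
Completing the square gives
\begin{equation}\label{square}
4F=(2w-p(\eta))^2-D(\eta),\qquad D(\eta)=p(\eta)^2-4\eta^3 .
\end{equation}

\begin{lemma}\label{lem:D}
{\rm(i)} Let $z=re^{i\theta}$. Then $\partial_r[P(\overline z,z)]<0$ for $r>0$, and
$P(\overline z,z)$ vanishes for exactly one $r=r(\theta)>0$.

{\rm(ii)} The quartic $D$ has four simple zeros $e_1,e_2,e_3,\overline e_3$, with $0<e_1<e_2$ and
$e_3\in\mathbb C^+$.
\end{lemma}
\begin{proof}
The function $P(\overline z,z)=2r^3\cos3\theta-p(r^2)$ goes from $A$ to $-\infty$. Its derivative
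$-2r(2r^2-3r\cos3\theta+c)$ is negative because $8c>9$. This proves (i).

The product of the functions for $\theta=0$ and $\theta=\pi/3$ is $D(r^2)$, and they have no
common zero. So $D$ has exactly two positive zeros, both simple. Since $D>0$ on $(-\infty,0]$,
the other two zeros are not real.
\end{proof}

In the rest of this subsection we assume
\begin{equation}\label{range}
A<c<6 .
\end{equation}
Section \ref{sec:a} uses only Lemma \ref{lem:D}, and shows that $A=A(t)$ satisfies \eqref{range}.

\begin{lemma}\label{lem:branch}
The cubic $P(\cdot,z)$ has a multiple root at exactly nine points $\omega^jz_k$, with $z_k$ as in
\eqref{zk}. At each of them two roots have a square root branching and the third root is simple.
\end{lemma}
\begin{proof}
The roots at $z=0$ are simple. For $w\neq0$, the equation $F_\eta=0$ means
$w=3\eta^2/(2\eta+c)$, and then $F=0$ becomes
\[ G(\eta):=\eta^2+2c\eta-\frac{9\eta^2}{2\eta+c}=3A . \]
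This equation has three solutions, counted with multiplicity. We have
\[ G'(\eta)=2(\eta+c)\Bigl(1-\frac{9\eta}{(2\eta+c)^2}\Bigr). \]
The last factor is positive for real $\eta\ne-c/2$, since $(2\eta+c)^2\ge8c\eta>9\eta$ when
$\eta>0$. On $(-\infty,-c/2)$ we therefore have $G\ge G(-c)=c(9-c)>3A$, by \eqref{range}. On
$(-c/2,\infty)$ we have $G'>0$, with $G(0)=0$ and $G(+\infty)=+\infty$. So there is exactly one
real solution. It is simple and positive, and gives $w>0$. The other two solutions are complex
conjugates. Their values of $w$ are not real, because a real cubic has no non-real multiple root.
Taking cube roots gives \eqref{zk}.

At these three points $F_{\eta\eta}=6\eta-2w\neq0$, since $w=3\eta$ would force $\eta=-c$. Also
$F_w\ne0$, since otherwise $D=D'=0$ by \eqref{square}. This proves the second statement.
\end{proof}

Let $W$ be the sector $0<\arg z<\pi/3$, let $L$ be the ray $\arg z=\pi/3$, and put
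$W_R=W\cap\{|z|<R\}$. The roots are labeled by \eqref{infinity} for large $z\in\overline W$.
We continue them from infinity along $(z_1,\infty)$. We also continue them from infinity along
$L$ to $0$, and from there along $[0,z_1)$.

\begin{lemma}\label{lem:edges}
With these labels the following hold.
\begin{enumerate}
\item[\rm(i)] On $(z_1,\infty)$ the roots are real and $\xi_1>\xi_2>\xi_3$.
\item[\rm(ii)] On $L$, $z\xi_1$ is real and $z\xi_2=\overline{z\xi_3}\in\mathbb C^+$.
\item[\rm(iii)] On $[0,z_1)$, $\xi_3$ is real and $\xi_2=\overline{\xi_1}\in\mathbb C^+$.
\item[\rm(iv)] The root $\xi_3$ extends analytically, as a simple root, to a neighborhood of
$\overline W$. The function $\Delta=(\xi_1-\xi_2)^2$ is analytic there. Its only zeros are simple
zeros at $z_1$ and $z_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
On both edges of $W$ the numbers $z\xi_j$ are the roots of the real cubic $F(\cdot,z^3)$. As long
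as they are simple, they can neither enter nor leave the real line. So (i) and (ii) follow from
\eqref{infinity}. The roots at $z=0$ are the cube roots of $-A$, and (ii) forces
\[ \xi_1(0)=A^{1/3}e^{-\pi i/3},\qquad \xi_2(0)=A^{1/3}e^{\pi i/3},\qquad \xi_3(0)=-A^{1/3}. \]
This gives (iii).

By Descartes' rule of signs, $P(\cdot,x)$ has exactly one negative root for each $x\ge0$, and it
is simple. This root is $\xi_3$ both at $0$ and near $+\infty$. So $\xi_3$ is analytic at $z_1$,
and for large $R$ it returns to itself when continued around $\partial W_R$. The only branch
point inside this loop is $z_2$. Hence $\xi_3$ is single valued, and it is not one of the two
roots that are interchanged at $z_2$. Finally, $\Delta$ is the discriminant of the quadratic
$P(\xi,z)/(\xi-\xi_3(z))$, and its zeros are given by Lemma \ref{lem:branch}.
\end{proof}

The sheet structure described in section \ref{sec:statement} follows. The roots are analytic in
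the simply connected domain $W\setminus\gamma_{1,2}$, and we extend them to the other five
sectors by \eqref{sym}. By Schwarz reflection, $\xi_j$ is analytic across those parts of the
edges where $z\xi_j$ is real, and these are listed in (i)--(iii). From (iii) and the branching at
$z_2$ we also get
\begin{equation}\label{jump}
\xi_{1,\pm}=\xi_{2,\mp}\qquad\text{on }\Sigma_1 .
\end{equation}

\subsection{Proof of Theorem \ref{main} (a)}\label{sec:a}

For $t\ge t_*$ and $A\ge0$ we define
\begin{equation}\label{J}
J(t,A)=\lim_{R\to\infty}\int_{-R}^R\log\frac{|w(x)|}{x^2}\,dx,\qquad
w(x)=\frac{p(x)+\sqrt{D(x)}}2 .
\end{equation}
The square root is nonnegative where $D\ge0$. Where $D<0$, either choice gives $|w(x)|=x^{3/2}$.

Since $w(x)=x^2+tx+O(1)$, the integrand is $t/x+O(x^{-2})$ at infinity. The roots of $F(x,\cdot)$
have product $x^3$, so $|x|^3/C\le|w(x)|\le C$ on bounded intervals. Both estimates are locally
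uniform in $(t,A)$. Hence $J$ is well defined and continuous.

\begin{lemma}\label{lem:period}
For $t>t_*$ and $A>0$, the Boutroux condition holds if and only if $J(t,A)=0$. Moreover,
$J(t_*,\frac{27}{256})=0$.
\end{lemma}
\begin{proof}
By \eqref{square} and Lemma \ref{lem:D}, the equation $F=0$ defines a torus $\mathcal S$, the
Riemann surface of $\sqrt{D(\eta)}$. We obtain $\mathcal R$ from $\mathcal S$ by adjoining
$z=w^{1/3}$, and $3\xi\,dz=\eta\,dw/w$. A closed curve on $\mathcal S$, traversed three times,
lifts to a closed curve on $\mathcal R$. So the Boutroux condition says that $\eta\,dw/w$ has
imaginary periods on $\mathcal S$.

The only poles of this differential lie over $\eta=\infty$, since $w=0$ implies $\eta=0$. The
residues are real, because both branches of $w$ have real Laurent series. The closed curves
$\alpha$ and $\beta$ lying over the segments $[e_1,e_2]$ and $[e_2,e_3]$ cross once, so they
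generate the homology of $\mathcal S$. On $\alpha$ we have $\eta>0$ and $|w|=\eta^{3/2}$, so that
$\Re(\eta\,dw/w)=\frac32d\eta$ has integral zero. Only the period over $\beta$ remains.

In the simply connected domain $U=\mathbb C^+\setminus[e_2,e_3]$, take the branch
$\sqrt D\sim\eta^2$. It is positive on $\mathbb R\setminus[e_1,e_2]$, so it extends the function
$w$ of \eqref{J} to $U$. As $w$ has no zeros in $U$,
\[ \ell(\eta)=\log\frac{w(\eta)}{\eta^2}=\frac t\eta+O(\eta^{-2}) \]
is analytic there. It has continuous boundary values except for a logarithmic singularity at
$0$. Apply Cauchy's theorem to $\ell$ in $U\cap\{|\eta|<R\}$, see Figure \ref{fig}. The
semicircle contributes $\pi it+O(1/R)$, and the two sides of the slit make up $\beta$. Taking real
parts and integrating by parts, we find
\begin{equation}\label{cauchy}
J(t,A)=-\Re\int_\beta\ell\,d\eta=\Re\int_\beta\eta\,d\ell=\Re\oint_\beta\eta\,\frac{dw}w .
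\end{equation}
There is no boundary term, because $\beta$ begins and ends at the real point $e_2$ and $\Re\ell$
is single valued. This proves the first statement.

For $t=t_*$ and $A=\frac{27}{256}$ we have $p(r^2)\mp2r^3=(r\mp\frac34)^3(r\pm\frac14)$, and so
$D(\eta)=(\eta-\frac9{16})^3(\eta-\frac1{16})$. Now $\ell$ is analytic in all of $\mathbb C^+$,
and the same use of Cauchy's theorem, without a slit, gives $J=0$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-3,0)--(3,0) arc (0:180:3);
\draw[very thick] (1.2,0)--(1.7,1.2);
\fill (0,0) circle (1.5pt) node[below]{$0$};
\fill (0.55,0) circle (1.5pt) node[below]{$e_1$};
\fill (1.2,0) circle (1.5pt) node[below]{$e_2$};
\fill (1.7,1.2) circle (1.5pt) node[above]{$e_3$};
\node at (1.8,0.55){$\beta$};
\node at (-1,1.4){$U$};
\begin{scope}[xshift=4.5cm]
\draw (0,0) node[below]{$0$}--(4,0) node[below]{$R$} arc (0:60:4)--cycle;
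\draw[very thick] (0,0)--(1.5,0) to[out=60,in=260] (1.9,1);
\draw[dashed] (1.9,1) to[out=20,in=210] (30:4);
\draw[dashed] (1.9,1) to[out=140,in=300] (60:2.3);
\draw[dotted,thick] (1.75,0) to[out=100,in=330] (60:0.8);
\fill (1.5,0) circle (1.5pt) node[below]{$z_1$};
\fill (1.9,1) circle (1.5pt) node[below right]{$z_2$};
\node at (1.25,2.8){$L$};
\node at (0.95,0.75){$\Gamma$};
\end{scope}
\end{tikzpicture}
\caption{Left: the contour for \eqref{cauchy}. Right: a sketch of $W_R$, the three arcs from
$z_2$ on which $u=0$, and the part $\Gamma$ of $\partial\Omega$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:J}
For $t\ge t_*$, the function $J(t,A)$ is strictly decreasing in $A\ge0$, and
\[ J(t,0)=1+t-t\log t,\qquad J(t,1+t)<0 . \]
\end{lemma}
\begin{proof}
Fix $x\ne0$. Then $\log|w(x)|$ is continuous in $A$. It is constant where $D<0$, and its
derivative is $-1/\sqrt D$ where $D>0$. Since $D(x)>0$ for all $x<0$, $J$ is strictly decreasing.

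Let $A=0$. The substitution $x=(v+1)(v-t)/v$ maps $(-\infty,-1)$ and $(t,\infty)$ increasingly
onto the negative and the positive half-line. The roots of $F(x,\cdot)$ are $x(v+1)$ and
$x(v-t)/v$. The first is the larger one, so $w(x)/x^2=v/(v-t)$. We integrate by parts. The
boundary terms cancel, since $x\log\frac v{v-t}$ tends to $0$ as $x\to0$ and to $t$ as
$x\to\pm\infty$. As $v=x+O(1)$, we are left with
\[ J(t,0)=\lim_{R\to\infty}t\Bigl(\int_{-R}^{-1}+\int_t^R\Bigr)\frac{v+1}{v^2}\,dv=1+t-t\log t. \]

Let $A=c$. For $x>0$ put $a=|w(x)|$ and $b=w(-x)>0$. It suffices to show that $ab<x^4$. We have
$b-x^3/b=p(-x)$, and the left side increases with $b$. So we must show that
\begin{equation}\label{ineq}
\frac{x^4}a-\frac ax>p(-x)=x^2-cx-c .
\end{equation}
If $a\le x^{3/2}$, the left side is at least $\sqrt x\,(x^2-1)\ge x^2-1$, and \eqref{ineq} holds.
If $a>x^{3/2}$, the roots of $F(x,\cdot)$ are real, and the larger root has the larger modulus.
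So they are $a$ and $x^3/a$. Then $x^2+c(x-1)=p(x)=a+x^3/a>2x^{3/2}$, which forces $x>1$. By the
inequality of arithmetic and geometric means,
\[ \frac{x^4}a-\frac ax+p(x)=\frac{x^4+x^3}a+a\Bigl(1-\frac1x\Bigr)\ge2x\sqrt{x^2-1}>2x^2-2c. \]
The right side is $p(x)+p(-x)$, so \eqref{ineq} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
The function $J(t,0)/t=1+1/t-\log t$ is strictly decreasing, and it vanishes at $t_{**}$. By
Lemma \ref{lem:J}, $J(t,\cdot)$ has no positive zero if $t\ge t_{**}$. If $t_*\le t\le t_{**}$, it
has exactly one zero $A(t)\ge0$. This zero is less than $1+t$, and it equals $0$ precisely when
$t=t_{**}$. The graph of $A(t)$ is closed and bounded, so $A(t)$ is continuous. Lemma
\ref{lem:period} gives the Boutroux condition and the value of $A(t_*)$.
\end{proof}

From now on $t_*<t<t_{**}$ and $A=A(t)$. Since $A(t)<1+t$ and $t_{**}<5$, assumption
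\eqref{range} holds.

\subsection{Proof of Theorem \ref{main} (b)}

By the Boutroux condition, $\Phi=\Re\int\xi\,dz$ is a single valued harmonic function on
$\mathcal R$ away from $z=\infty$. Put
\[ H(z)=\Phi(z,\xi_1)-\Phi(z,\xi_2),\qquad u=|H|, \]
so that $dH=\Re((\xi_1-\xi_2)\,dz)$. Interchanging $\xi_1$ and $\xi_2$ does not change $u$. By
Lemma \ref{lem:edges}(iv), $u$ is therefore well defined and continuous near $\overline W$. It is
harmonic where it is positive.

Away from $z_1$ and $z_2$ we have $dH\ne0$, so the zero set of $u$ is locally a single analytic
arc. At $z_k$, $k=1,2$, the zero of $\Delta$ is simple. So there is a conformal coordinate $\zeta$
centered at $z_k$ with
\begin{equation}\label{local}
\int_{z_k}^z\Delta^{1/2}\,ds=\zeta^{3/2},\qquad u=|\Re\zeta^{3/2}| .
\end{equation}
Near $z_k$ the zero set thus consists of the three analytic arcs $\arg\zeta=\pm\pi/3,\pi$.

\begin{lemma}\label{lem:zeros}
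For large $R$, the zeros of $u$ on $\partial W_R$ are the points of $[0,z_1]$ and at most two
others.
\end{lemma}
\begin{proof}
We have $H(z_1)=0$. So $H=0$ on $[0,z_1]$ and $H>0$ on $(z_1,\infty)$, by Lemma
\ref{lem:edges}(iii) and (i). By \eqref{infinity}, $R^{-3}H(Re^{i\theta})\to\frac13\cos3\theta$ in
$C^1[0,\pi/3]$. Hence there is exactly one zero on the circular arc.

On $L$ put $r=|z|$ and $\eta_j=z\xi_j$. Lemma \ref{lem:edges}(ii) gives $\eta_1+2\Re\eta_2=w$,
and so $r\,dH/dr=\frac12(3\eta_1-w)$. If this vanishes, then
\[ 0=\frac{F(w/3,w)}w=A+\Bigl(1-\frac c3\Bigr)w-\frac2{27}w^2 . \]
This quadratic has only one negative root. Since $H(0)=0$, Rolle's theorem leaves at most one
further zero of $H$ on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Follow each of the three arcs of the zero set from $z_2$ until it first reaches $\partial W_R$ or
returns to $z_2$. One of these happens, by compactness and the local description above. The
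function $u$ cannot vanish on a Jordan curve in $\overline{W_R}$, since by the maximum principle
it would vanish inside. Hence the arcs end at three different points of $\partial W_R$.

None of these points lies in $[0,z_1)$. Indeed, $\Delta<0$ on the real axis near such a point, so
the single arc of the zero set through it is part of the real axis. By Lemma \ref{lem:zeros}, one
of the three arcs ends at $z_1$. We take it as $\gamma_{1,2}$. The expression in (b) is $H(z)$,
which vanishes on $\gamma_{1,2}$. The statement for $\gamma_{1,3}$ follows by conjugation.
\end{proof}

\subsection{Proof of Theorem \ref{main} (c)}

By \eqref{sym} and \eqref{jump}, it suffices to check positivity on $(0,z_1)$ and on
$\gamma_{1,2}$. On $(0,z_1)$ it is Lemma \ref{lem:edges}(iii).

On $\gamma_{1,2}$ the density of $\mu_1$ with respect to arclength is real by (b), and it vanishes
only at the endpoints. We find its sign near $z_1$. Lemma \ref{lem:edges} gives
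$\Delta'(z_1)>0$, so we may take $\zeta'(z_1)>0$ in \eqref{local}. Then $\gamma_{1,2}$ starts as
the arc $\arg\zeta=\pi/3$. Its right side faces $(z_1,\infty)$, where $\xi_1>\xi_2$. So for
$z\in\gamma_{1,2}$ near $z_1$, by \eqref{jump},
\[ \int_{z_1}^zd\mu_1=\frac1{2\pi it}\int_{z_1}^z(\xi_{1,-}-\xi_{2,-})\,ds
   =\frac{|\zeta|^{3/2}}{2\pi t}>0 . \]
Thus $\mu_1$ is positive. By \eqref{jump} we also have
\begin{equation}\label{mujump}
2\pi it\,d\mu_1=(\xi_{1,-}-\xi_{1,+})\,ds .
\end{equation}
So the total mass is $\frac1{2\pi it}\oint_{|s|=R}\xi_1\,ds$, which is $1$ by \eqref{infinity}.
\qed

\subsection{Proof of Theorem \ref{main} (d)}

The curve in (d) is $P(\overline z,z)=0$. By Lemma \ref{lem:D}(i) it is smooth, and it bounds the
starlike domain $\Omega=\{re^{i\theta}\mid 0\le r<r(\theta)\}$. We continue its Schwarz function
into $\Omega$.

\begin{lemma}\label{lem:schwarz}
We have $z_1\in\Omega$ and $z_2\notin\overline\Omega$. There is a bounded analytic function
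$\sigma$ on $\Omega\setminus\Sigma_1^o$ with boundary values $\overline z$ on $\partial\Omega$,
such that $\sigma=\xi_1$ near $0$ and $\sigma_\pm=\xi_{1,\pm}$ on $\Sigma_1^o$.
\end{lemma}
\begin{proof}
Since $P$ is symmetric with real coefficients, Lemma \ref{lem:D}(i) gives
\begin{equation}\label{simple}
2\Re\bigl(\overline z\,P_\xi(\overline z,z)\bigr)=r\,\partial_r[P(\overline z,z)]<0 .
\end{equation}
So $\overline z$ is a simple root of $P(\cdot,z)$ on the arc
$\Gamma=\partial\Omega\cap\overline W$. It extends to an analytic root $\sigma$ near $\Gamma$.

We identify $\sigma$ at the ends of $\Gamma$ with Lemma \ref{lem:edges}. At the end on $L$, the
number $z\sigma=|z|^2$ is real, so $\sigma=\xi_1$. At the end $x=r(0)$, \eqref{simple} shows that
the monic real cubic $P(\cdot,x)$ has a negative derivative at its root $x$. So $x$ is the middle
one of three distinct real roots. Hence $x>z_1$, which means that $z_1\in\Omega$, and
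$\sigma=\xi_2$ at this end.

Suppose that $z_2\in\overline\Omega$. Then $\sigma$ continues analytically to the simply connected
set $\overline W\setminus\overline\Omega$. Near infinity it equals $\xi_1$ on one edge and $\xi_2$
on the other. This is impossible, because the three branches \eqref{infinity} are analytic and
distinct for large $z\in\overline W$. Thus $z_2\notin\overline\Omega$.

It follows that $\sigma$ continues analytically to
$(\overline W\cap\overline\Omega)\setminus\{z_1\}$. It agrees with $\xi_1$ along $L$, hence near
$0$ and along $[0,z_1)$. It agrees with $\xi_2$ on $(z_1,x]$. In particular $z\sigma$ is real on
$L$ and on $(z_1,x]$. So \eqref{sym} extends $\sigma$ analytically to
$\Omega\setminus\Sigma_1^o$, with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (d)]
The position of the nine branch points follows from Lemma \ref{lem:schwarz} by symmetry. For
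small $\varepsilon>0$, let $\Lambda$ run counterclockwise along the boundary of
$\Sigma_1^o\cup\{|s|\le\varepsilon\}$, following both sides of each segment. We shrink a large
circle onto $\Lambda$ and the whiskers. By \eqref{mujump},
\[ \frac1{2\pi i}\oint_{|s|=R}\frac{\xi_1(s)}{s^k}\,ds
   =\frac1{2\pi i}\oint_\Lambda\frac{\xi_1(s)}{s^k}\,ds+t\int_{\Sigma_1^w}\frac{d\mu_1(s)}{s^k}. \]
By \eqref{infinity}, the left side equals the right side of \eqref{moments}. In the integral over
$\Lambda$ we replace $\xi_1$ by $\sigma$ and move the contour to $\partial\Omega$, where
$\sigma(s)=\overline s$. This proves \eqref{moments}. The formula for the area is the case $k=0$
combined with Green's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} M. Bertola, Boutroux curves with external field: equilibrium measures without a
minimization problem, arXiv:0705.3062.

\bibitem{BK} P.M. Bleher and A.B.J. Kuijlaars, Orthogonal polynomials in the normal matrix model
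with a cubic potential, Adv. Math. 230 (2012), 1272--1321.

\bibitem{BS} P.M. Bleher and G.L.F. Silva, The mother body phase transition in the normal matrix
model, Mem. Amer. Math. Soc. 265 (2020), no. 1289.

\bibitem{Dav} P.J. Davis, The Schwarz Function and its Applications, Carus Mathematical
Monographs 17, Mathematical Association of America, 1974.

\bibitem{Den} C. Deninger, Deligne periods of mixed motives, $K$-theory and the entropy of certain
$\mathbb Z^n$-actions, J. Amer. Math. Soc. 10 (1997), 259--281.

\bibitem{EF} P. Elbau and G. Felder, Density of eigenvalues of random normal matrices,
Comm. Math. Phys. 259 (2005), 433--450.

\bibitem{EO} B. Eynard and S. Oukassi, Existence of Boutroux curves, $g$-functions and spectral
networks from Newton's polygon, arXiv:2411.11608.

\bibitem{KT} A.B.J. Kuijlaars and A. Tovbis, The supercritical regime in the normal matrix model
with cubic potential, Adv. Math. 283 (2015), 530--587. Numbering refers to arXiv:1412.7597.

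\bibitem{LTW1} S.-Y. Lee, R. Teodorescu and P. Wiegmann, Shocks and finite-time singularities in
Hele-Shaw flow, arXiv:0811.0635.

\bibitem{LTW2} S.-Y. Lee, R. Teodorescu and P. Wiegmann, Viscous shocks in Hele-Shaw flow and
Stokes phenomena of the Painlev\'e I transcendent, arXiv:1005.0369.

\bibitem{WZ} P.B. Wiegmann and A. Zabrodin, Conformal maps and integrable hierarchies,
Comm. Math. Phys. 213 (2000), 523--538.

\end{thebibliography}
\end{document}
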